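\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gG}{\mathcal G}
\newcommand{\hH}{\mathcal H}
\newcommand{\lL}{\mathcal L}
\newcommand{\oO}{\mathcal O}
\newcommand{\wW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\imag}{\mathbf i}

\title[Jordan property in algebraic codimension at most two]
{Automorphism groups of compact complex manifolds of algebraic codimension at most two are Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

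\maketitle

\begin{abstract}
We prove that the automorphism group of a compact connected complex $n$-manifold $X$ is Jordan if $X$ carries $n-2$ algebraically independent meromorphic functions, or if $n=3$ and $X$ contains a compact complex surface. No K\"ahler assumption is made. Along the way we show that, in any dimension, $\Aut(X)$ is Jordan if some product of Chern classes and classes of degree one has nonzero integral over $X$.
\end{abstract}

\section{Introduction}

The biholomorphisms of a compact complex manifold\footnote{Manifolds are connected and have no boundary. Analytic subsets are closed.} $X$ form a Lie group $\Aut(X)$. If $X$ is K\"ahler, the automorphisms fixing a K\"ahler class fill only finitely many components of this group \cite{F,Li}. As a consequence, each finite subgroup of $\Aut(X)$ has a subgroup of bounded index inside the identity component $\Aut^0(X)$. The argument depends on the compactness of spaces of cycles, which is not available for a general $X$.

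A group is called \emph{Jordan} if each of its finite subgroups contains an abelian subgroup whose index is at most some fixed constant. The name comes from Jordan's theorem, according to which $\GL(n,\CC)$ has this property. So does every connected Lie group \cite{BW}. Whether $\Aut(X)$ is Jordan for every compact complex manifold is one of the questions collected in \cite[\S 2]{M2}. Topology alone cannot give a positive answer, since the diffeomorphism groups of $T^2\times S^2$ and $T^2\times\CC\PP^2$ are not Jordan \cite{CPS,M4}.

A positive answer is known for projective varieties \cite{MZ}, for K\"ahler manifolds \cite{Ki}, and for manifolds bimeromorphic to K\"ahler ones \cite{MPZ}. Outside this class it is known for surfaces \cite{PS} (see also \cite{MS}), for $n$-manifolds of Kodaira dimension at least $n-2$ \cite{Lo}, and for some special families: parallelizable, Hopf and Bogomolov--Guan manifolds \cite{Go,Sa,BKKY}.

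Denote by $a(X)$ the algebraic dimension of $X$, that is, the transcendence degree of its field of meromorphic functions. Given a holomorphic vector bundle $E\to X$, let $\Aut(X,E)$ be the group of biholomorphisms of $E$ that map fibres linearly onto fibres, covering any automorphism of $X$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $X$ be a compact complex manifold with $a(X)\geq\dim X-2$. Then $\Aut(X)$ is Jordan. More generally, $\Aut(X,E)$ is Jordan for every holomorphic vector bundle $E\to X$.
\end{theorem}

The hypothesis is satisfied by all surfaces, all Moishezon manifolds and all manifolds of Kodaira dimension at least $\dim X-2$. It is also satisfied by every manifold that maps onto a projective variety with fibres of dimension at most two. In dimension three we can say more.

\begin{theorem}
\label{thm:threefolds}
If a compact complex threefold $X$ contains an analytic subset of dimension two, then $\Aut(X)$ is Jordan.
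\end{theorem}

\begin{proof}
If $a(X)\geq1$, apply Theorem \ref{thm:main}. If $a(X)=0$, then $X$ contains only finitely many irreducible hypersurfaces, by Krasnov's theorem \cite{Kr}. Their union is nonempty and is preserved by $\Aut(X)$. Lemma \ref{lemma:restriction} below reduces the statement to the Jordan property of $\Aut(Z,TX|_Z)$ for a compact submanifold $Z$ of dimension at most two. This is again a case of Theorem \ref{thm:main}.
\end{proof}

One step in the proof of Theorem \ref{thm:main} needs no assumption on meromorphic functions. By a \emph{higher Chern number} of $X$ we mean an integer of the form
$$\int_X\alpha_1\cdots\alpha_k\;c_{i_1}(X)\cdots c_{i_l}(X),\qquad \alpha_1,\dots,\alpha_k\in H^1(X;\ZZ),\quad k,l\geq0.$$

\begin{theorem}
\label{thm:chern}
If a compact complex manifold $X$ has a nonzero higher Chern number, then $\Aut(X)$ is Jordan.
\end{theorem}

If the number in question is the Euler characteristic, or if $l=0$, then even $\Diff(X)$ is known to be Jordan; see \cite{M3} and \cite[\S 2]{M2}. For mixed numbers the complex structure is essential. For example, Theorem \ref{thm:chern} applies to every complex structure on $T^2\times\CC\PP^2$, because $c_2$ evaluates to an odd integer on $\CC\PP^2$.

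We do not answer the question for all compact complex manifolds, and one case remains even in dimension three. By the results above, a threefold whose automorphism group is not Jordan would contain no surface at all, and all its higher Chern numbers would vanish.

The idea of controlling normal bundles comes from Mundet i Riera's proof that closed Lorentz $4$-manifolds have Jordan isometry groups \cite{M1}. There, the obstruction to the Jordan property is a sequence of periodic maps whose fixed surfaces have normal bundles of unbounded degree. A nonzero characteristic number is shown to confine these maps to a compact set, and compactness then leaves finitely many possibilities for the normal bundles. Both steps have a loose analogue here. A nonzero higher Chern number forces a periodic commutator to act nontrivially on some member of a compact family of cohomology groups, and compactness allows us to keep only finitely many members. Along an invariant submanifold, the eigenbundles of a periodic map in the normal bundle have only finitely many possible determinants. The family of flat line bundles that we use is Lusztig's \cite{Lu}. Invariant curves and fixed points were used in a related way for surfaces in \cite{PS}.

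Theorem \ref{thm:chern} is proved in Section \ref{s:chern}. Section \ref{s:normal} contains two lemmas on vector bundles. In Section \ref{s:uniform} we describe the manifolds that have no invariant subvariety, and we prove Theorem \ref{thm:main}.

\section{Periodic automorphisms and higher Chern numbers}
\label{s:chern}

We begin with some conventions. A quantity is \emph{bounded} if it has an upper bound that does not depend on the finite group under consideration. A subgroup $\hH$ of a group $\gG$ is \emph{large} if $[G:G\cap\hH]$ is bounded as $G$ runs over the finite subgroups of $\gG$.

Subgroups of finite index are large. So are large subgroups of large subgroups, and preimages of large subgroups under homomorphisms. By Minkowski's lemma, the kernel of an action on a finitely generated abelian group is large. A group is Jordan if it has a large subgroup that is Jordan, or if it admits a homomorphism to a Jordan group that is injective on finite subgroups.

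We will also use two standard rigidity facts. A periodic diffeomorphism that fixes a point and has trivial derivative there is the identity. A periodic automorphism of a vector bundle that covers the identity and is trivial on one fibre is the identity.

Let $X$ be a compact complex manifold of dimension $n$, and let $\beta_1,\dots,\beta_b$ be a basis of $H^1(X;\ZZ)$. Suppose that $G\leq\Aut(X)$ is finite and acts trivially on $H^1(X;\ZZ)$. Choose $G$-invariant closed real $1$-forms $\theta_j$ representing the classes $\beta_j$. For $t\in\CC^b$, let $L_t$ be the trivial smooth line bundle on $X$ with the holomorphic structure
$$\bar\partial+2\pi\imag\sum_jt_j\theta_j^{0,1}.$$
These bundles form a holomorphic family. The isomorphism class of $L_t$ does not depend on the choice of the forms $\theta_j$, and hence it does not depend on $G$. We let $G$ act holomorphically on $L_t=X\times\CC$ by acting trivially on the second factor.

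For a natural number $N$, let $\wW_N$ be the finite collection of bundles
$$(\Lambda^1TX)^{\otimes m_1}\otimes\dots\otimes(\Lambda^nTX)^{\otimes m_n},\qquad m_1+2m_2+\dots+nm_n\leq N.$$
The group $G$ acts on $H^q(X,W\otimes L_t)$ for each $W\in\wW_N$.

\begin{lemma}
\label{lemma:compact-family}
For each $N$ there is a constant $C$, depending only on $X$ and $N$, with the following property. Every $G$ as above has a subgroup $G_0$ of index at most $C$ such that $[G_0,G_0]$ acts trivially on $H^q(X,W\otimes L_t)$ for all $q$, all $W\in\wW_N$ and all $t\in[0,1]^b$.
\end{lemma}

\begin{proof}
By Grauert's semicontinuity theorem, each set
$$\{t\in\CC^b\mid \dim H^q(X,W\otimes L_t)\geq m\}$$
is analytic. Partition the cube $[0,1]^b$ according to the values of these dimensions, for all $q$ and all $W\in\wW_N$. Since the cube is compact, there are finitely many parts. Each part is a bounded semianalytic set, so it has finitely many connected components \cite{BM}. Pick one point in each component of each part, and call these points $t^1,\dots,t^s$. This choice does not involve $G$.

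Choose a $G$-invariant Hermitian metric on $X$. For real $t$, identify $H^q(X,W\otimes L_t)$ with the kernel of the Dolbeault Laplacian. Over a set on which their dimension is constant, these kernels form a continuous vector bundle with a fibrewise action of $G$. The character of the action is therefore constant on each of the components above. It follows that an element of $G$ acts trivially on all the spaces in the statement as soon as it acts trivially on
$$V=\bigoplus_{q,W,i}H^q(X,W\otimes L_{t^i}).$$
The dimension of $V$ depends only on $X$ and $N$. By Jordan's theorem, $G$ has a subgroup $G_0$ of bounded index whose image in $\GL(V)$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
Write the nonzero number as $\int_X\alpha\,P(x_1,\dots,x_n)$. Here $\alpha$ is a product of classes of degree one, the $x_i$ are the Chern roots of $TX$, and $P$ is a homogeneous symmetric polynomial of degree at most $n$. By linearity we may assume that $\alpha$ is a product of distinct classes $\beta_j$.

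Choose $h$ such that $\dim H^*(X;\ZZ/p)\leq h$ for every prime $p$, and set $N=n+(n+1)h$. It suffices to consider finite groups $G\leq\Aut(X)$ acting trivially on $H^1(X;\ZZ)$. We claim that the subgroup $G_0$ given by Lemma \ref{lemma:compact-family} is abelian. Suppose that it is not, and take $z\in[G_0,G_0]$ of prime order.

Choose maps $f_j:X\to\RR/\ZZ$ with $df_j=\theta_j$. For $g\in G$ the function $f_j\circ g-f_j$ is constant, and this constant defines a homomorphism $G\to\RR/\ZZ$. Since $z\in[G,G]$, we have $f_j\circ z=f_j$. For $m\in\ZZ^b$, multiplication by $\exp(-2\pi\imag\sum m_jf_j)$ is thus a $z$-equivariant isomorphism $L_t\to L_{t+m}$. Using these isomorphisms, the bundles $L_t$ with $t$ real fit together into a line bundle $\lL$ on $X\times T$, where $T=\RR^b/\ZZ^b$. We have
$$c_1(\lL)=\pm\sum_j\beta_j\times\tau_j,$$
where the $\tau_j$ form the standard basis of $H^1(T;\ZZ)$. The element $z$ acts on $\lL$, and it acts trivially on the fibres over $X^z\times T$.

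For $W\in\wW_N$, consider the family of elliptic operators
$$\bar\partial+\bar\partial^*:\Omega^{0,\mathrm{even}}(X,W\otimes L_t)\to\Omega^{0,\mathrm{odd}}(X,W\otimes L_t)$$
parametrised by $T$, and let $\ind_W$ be its $z$-equivariant index. The index theorem for families \cite{AS} and its equivariant form \cite[\S 1]{LM} give the following identities in $H^*(T;\CC)$:
\begin{align*}
\ch(\ind_W)&=\int_X\ch(\lL)\ch(W)\Td(X),\\
\ch_z(\ind_W)&=\sum_F\int_F\ch(\lL)\ch_z(W|_F)\,U_F.
\end{align*}
Here $F$ runs over the components of $X^z$, and $\ch_z=\sum_\zeta\zeta\,\ch(\zeta\text{-eigenpart of }z)$. The class $U_F\in H^*(F;\CC)$ depends only on $TF$ and on the normal bundle of $F$ with its action of $z$, and not on $W$.

By Lemma \ref{lemma:compact-family}, $z$ acts trivially on the kernel and cokernel of every operator in the family. So the family is invertible on each eigenspace of $z$ with eigenvalue different from $1$, and $\ch_z(\ind_W)=\ch(\ind_W)$. The class $\ch(\lL)$ is the sum, with signs, of the products $\beta_I\times\tau_I$ over the subsets $I\subseteq\{1,\dots,b\}$. Comparing coefficients we obtain
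\begin{equation}
\label{eq:lefschetz}
\int_X\alpha\,\ch(W)\Td(X)=\sum_F\int_F\alpha\,\ch_z(W|_F)\,U_F
\qquad\text{for all }W\in\wW_N.
\end{equation}

By Smith's inequality, $X^z$ has at most $h$ components. For each component $F$, let $\sigma_F$ be the trace of $dz$ at a point of $F$. The eigenvalues of $dz$ are roots of unity and they are not all equal to $1$, so $\sigma_F\neq n$. Define a symmetric polynomial with complex coefficients by
$$\phi(u_1,\dots,u_n)=P(u_1-1,\dots,u_n-1)\prod_F\left(\frac{u_1+\dots+u_n-\sigma_F}{n-\sigma_F}\right)^{n+1}.$$
Its degree is at most $N$. It is therefore a linear combination of those monomials in the elementary symmetric functions which correspond to the bundles in $\wW_N$. Form the same linear combination of the identities \eqref{eq:lefschetz}.

On the left hand side, $\ch(W)$ is replaced by $\phi(e^{x_1},\dots,e^{x_n})$, which equals $P(x_1,\dots,x_n)$ plus terms of higher degree. Since $\alpha P$ already has top degree, the result is $\int_X\alpha P\neq0$.

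On the right hand side, $\ch_z(W|_F)$ is replaced by a multiple of
$$\big(\ch_z(TX|_F)-\sigma_F\big)^{n+1}.$$
The class inside the brackets has no component of degree zero, so this power vanishes. Hence the right hand side is zero, which is a contradiction.
\end{proof}

\section{Normal bundles of invariant submanifolds}
\label{s:normal}

In this section $X$ is a compact complex manifold. The first lemma shows that it is enough to control finite groups along one invariant submanifold.

\begin{lemma}
\label{lemma:restriction}
Suppose that a large subgroup of $\Aut(X)$ preserves a nonempty analytic subset $S\subseteq X$. Then $S$ contains a compact complex submanifold $Z$ with the following property: for any holomorphic vector bundle $E\to X$, if $\Aut(Z,(TX\oplus E)|_Z)$ is Jordan then so is $\Aut(X,E)$.
\end{lemma}

\begin{proof}
The singular locus of $S$ is preserved by the same subgroup. Passing to singular loci finitely many times, we may assume that $S$ is smooth and nonempty. Let $Z$ be a connected component of $S$. It is preserved by a large subgroup of $\Aut(X)$, whose preimage $\gG$ in $\Aut(X,E)$ is also large. Restriction gives a homomorphism
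$$\gG\to\Aut(Z,(TX\oplus E)|_Z).$$
A periodic element of its kernel fixes a point of $X$ with trivial derivative, so it covers the identity of $X$. It is also trivial on a fibre of $E$, so it is the identity. Hence the homomorphism is injective on finite subgroups.
\end{proof}

The second lemma plays the role of the bound on the degrees of normal bundles in \cite{M1}.

\begin{lemma}
\label{lemma:line-bundles}
If $\Aut(X,L)$ is Jordan for every holomorphic line bundle $L\to X$, then $\Aut(X,E)$ is Jordan for every holomorphic vector bundle $E\to X$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $E$. If $r=0$, use the inclusion $\Aut(X)\leq\Aut(X,\oO_X)$. Assume then that $r\geq1$. The Krull--Schmidt theorem holds for holomorphic vector bundles on $X$ \cite{A1}. Hence the direct summands of $E$ fall into finitely many isomorphism classes, and so do their determinants.

Let $G\leq\Aut(X,E)$ be finite, and let $K$ be the kernel of $G\to\Aut(X)$. Restriction to a fibre embeds $K$ in $\GL(r,\CC)$. A finite group with an abelian subgroup of index $J$ has a characteristic abelian subgroup of index at most $J^2$ \cite[Theorem 1.41]{I}. So $K$ has an abelian subgroup $A$ of bounded index which is normal in $G$.

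Decompose $E=E_1\oplus\dots\oplus E_s$ according to the characters of $A$. The group $G$ permutes these summands, and $s\leq r$. Only finitely many line bundles can occur as $\det E_j$, and the hypothesis applies to each of them. So $G$ has a subgroup $G_1$ of bounded index which preserves every $E_j$ and has abelian image in every $\Aut(X,\det E_j)$.

The group $[G_1,G_1]$ is contained in $K$ and acts trivially on each $\det E_j$. An element of $[G_1,G_1]\cap A$ therefore acts on $E_j$ by a root of unity whose order divides the rank of $E_j$. It follows that $[G_1,G_1]\cap A$ has at most $r^r$ elements. Hence the order $c$ of $[G_1,G_1]$ is bounded.

The abelian group $G_1/(G_1\cap K)$ acts effectively on $X$, so it has a generating set of bounded size by the theorem of Mann and Su \cite{MaSu}. The group $G_1\cap A$ is generated by $r$ elements and has bounded index in $G_1\cap K$. So $G_1$ is generated by a bounded number $d$ of elements. Each generator has at most $c$ conjugates in $G_1$, and thus the centre of $G_1$ has index at most $c^d$ in $G_1$.
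\end{proof}

\section{Manifolds without invariant subvarieties}
\label{s:uniform}

We call a compact complex manifold $X$ \emph{uniform} if no large subgroup of $\Aut(X)$ preserves an analytic subset other than $\emptyset$ and $X$. In view of Lemma \ref{lemma:restriction}, these are the manifolds that remain to be understood.

\begin{lemma}
\label{lemma:fibration}
Let $X$ be uniform. There exist an abelian variety $B$ and a rational homogeneous projective manifold $R$, either of which may be a point, and a holomorphic submersion $\pi:X\to Y=B\times R$ with connected fibres, such that:
\begin{enumerate}
\item $\dim Y=a(X)$, and every meromorphic function on $X$ is pulled back from $Y$;
\item $\Aut(X)$ permutes the fibres of $\pi$, and the automorphisms inducing elements of $\Aut^0(Y)=B\times\Aut^0(R)$ form a large subgroup;
\item for each fibre $F$ and each $m\in\ZZ$, nonzero holomorphic sections of $K_F^m$ have no zeros;
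\item for each fibre $F$, the values at $x\in F$ of the holomorphic $1$-forms on $F$ span a space whose dimension does not depend on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=a(X)$. Recall that meromorphic functions on $X$ are algebraically independent if and only if their differentials are linearly independent at a general point \cite[\S 3]{U}. Given an $a$-tuple $f=(f_1,\dots,f_a)$ of meromorphic functions, let $U_f$ be the set of points at which all the $f_i$ are holomorphic and $df_1\wedge\dots\wedge df_a\neq0$. The complement of $\bigcup_fU_f$ is an intersection of analytic sets, so it is analytic. It is different from $X$ and is preserved by $\Aut(X)$. Hence it is empty.

On $U_f$, the differential of any meromorphic function is a linear combination of the $df_i$, wherever it is defined. So the submersions $f:U_f\to\CC^a$ define one and the same nonsingular foliation of $X$. In a foliated chart, every meromorphic function on $X$ is the pullback of a meromorphic function on the transversal. In particular each $U_f$ is a union of leaves.

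The leaves contained in $U_f$ are the connected components of the fibres of $f$, so they are closed submanifolds of $U_f$. Suppose that $x$ lies in the closure of a leaf, and choose $f$ with $x\in U_f$. Then $U_f$ meets the leaf, so it contains the leaf as a closed subset, and $x$ belongs to the leaf. Thus all leaves are compact.

A compact component of a fibre of a submersion has arbitrarily small neighbourhoods on which the submersion is a trivial smooth bundle with connected fibres. Therefore the space of leaves is a compact complex manifold $Y$, and the projection $\pi:X\to Y$ is a holomorphic submersion satisfying (1). The construction is canonical, so $\Aut(X)$ acts on $Y$.

By (1), $Y$ is Moishezon. It thus satisfies the $\partial\bar\partial$-lemma and carries a big line bundle $H$. The non-K\"ahler locus of the class $c_1(H)$ is a proper analytic subset of $Y$ which depends only on this class, and it is empty if and only if the class is K\"ahler \cite[Theorem 3.17]{Bo}. Its preimage in $X$ is preserved by the large subgroup of automorphisms that act trivially on $H^2(Y;\ZZ)$. So the locus is empty, and $Y$ is projective.

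By \cite{F,Li}, $\Aut^0(Y)$ has finite index in the stabiliser of $c_1(H)$. Hence the preimage of $\Aut^0(Y)$ in $\Aut(X)$ is large. The algebraic group $\Aut^0(Y)$ has a closed orbit in $Y$, and since $X$ is uniform this orbit is all of $Y$. By the theorem of Borel and Remmert \cite{BR}, a homogeneous projective manifold is a product $B\times R$ as in the statement, with $\Aut^0(B\times R)=B\times\Aut^0(R)$. This proves (2).

Now let $W$ be either $\Omega^1_{X/Y}$ or $K_{X/Y}^m$. The points $y$ at which $\dim H^0(\pi^{-1}(y),W)$ exceeds its minimum form a proper analytic subset of $Y$. This subset is preserved by $\Aut(X)$, so it is empty. By Grauert's theorem, $\pi_*W$ is a vector bundle with fibres $H^0(\pi^{-1}(y),W)$. In the same way, the locus where the evaluation map $\pi^*\pi_*W\to W$ drops rank is empty. This proves (4).

Finally, suppose that $W=K_{X/Y}^m$ and $\pi_*W\neq0$. Then the evaluation map is surjective. It defines a holomorphic map from $X$ to the bundle of hyperplanes in $\pi_*W$, which is a projective manifold. Rational functions separate the points of a projective manifold, so by (1) this map is constant on each fibre $F$. On $F$ it is the map given by the complete linear system of $K_F^m$, which has no base points. Hence $H^0(F,K_F^m)$ is spanned by one section without zeros. This proves (3).
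\end{proof}

\begin{lemma}
\label{lemma:fibres}
Let $F$ be a compact complex manifold of dimension at most two with Euler characteristic $\chi(F)=0$. If $F$ satisfies (3) and (4) in Lemma \ref{lemma:fibration}, then $F$ is aspherical and $\pi_1(F)$ is virtually polycyclic.
\end{lemma}

\begin{proof}
If $\dim F\leq1$ then $F$ is an elliptic curve. Assume that $F$ is a surface. We use the Enriques--Kodaira classification \cite{BHPV}. By (3), each space $H^0(F,K_F^m)$ has dimension at most one, so the Kodaira dimension of $F$ is $0$ or $-\infty$.

If the Kodaira dimension is $0$, then (3) shows that a positive power of $K_F$ is trivial, so $F$ is minimal. As $\chi(F)=0$, the surface $F$ is a torus, a bielliptic surface or a Kodaira surface. All of these are finitely covered by nilmanifolds, and the conclusion holds.

Suppose that the Kodaira dimension is $-\infty$. Rational surfaces have positive Euler characteristic. So $F$ is either birationally ruled over a curve $C$ of genus $g\geq1$, or of class VII.

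In the first case, the holomorphic $1$-forms on $F$ are pulled back from $C$, and those on $C$ have no common zero. By (4) the ruling is a submersion. Hence $F=\PP(V)$ for a bundle $V\to C$ of rank two, and $\chi(F)=4(1-g)$ gives $g=1$. We have
$$H^0(F,K_F^{-2})\simeq H^0(C,S^4V\otimes(\det V)^{-2}).$$
This space is nonzero, by Atiyah's classification \cite{A2}, which leaves three possibilities.
\begin{itemize}
\item If $V$ is decomposable, then $S^4V\otimes(\det V)^{-2}$ has a trivial summand.
\item If $V$ is indecomposable of even degree, then after twisting it is an extension of $\oO_C$ by $\oO_C$, and $S^4V\otimes(\det V)^{-2}$ has a trivial subbundle.
\item If $V$ is indecomposable of odd degree, then $\PP(V)$ is flat with holonomy $(\ZZ/2)^2$. The preimage of this group in $\operatorname{SL}(2,\CC)$ is the quaternion group, which has nonzero invariants in $S^4\CC^2$.
\end{itemize}
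Since $K_F^{-2}$ has positive degree on the fibres of the ruling, its sections have zeros. This contradicts (3).

In the second case $b_2(F)=\chi(F)=0$, so $F$ is a Hopf surface or an Inoue surface, by Bogomolov's theorem (see \cite{T}). A Hopf surface has a finite unramified covering which is the quotient of $\CC^2\setminus\{0\}$ by a contraction
$$(z,w)\mapsto(\lambda z+\epsilon w^k,\mu w),\qquad\epsilon(\lambda-\mu^k)=0.$$
The contraction preserves $zw\,\partial_z\wedge\partial_w$ if $\epsilon=0$, and it preserves $w^{k+1}\partial_z\wedge\partial_w$ otherwise. The norm of this section under the covering is a nonzero section of a negative power of $K_F$, and it has zeros. This again contradicts (3). So $F$ is an Inoue surface. Inoue surfaces are bundles over the circle whose fibres are nilmanifolds, so the conclusion holds for them.
\end{proof}

The last lemma is known. It goes back to work of Borel, Conner and Raymond; see \cite{LR}, and \cite{D} for a more general statement. We include the short argument.

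\begin{lemma}
\label{lemma:aspherical}
If $M$ is a closed aspherical smooth manifold and $\pi_1(M)$ is virtually polycyclic, then $\Diff(M)$ is Jordan.
\end{lemma}

\begin{proof}
The group $\Out(\pi_1(M))$ embeds in $\GL(k,\ZZ)$ for some $k$ \cite{W}. So the kernel of $\Diff(M)\to\Out(\pi_1(M))$ is large. Let $G$ be a finite subgroup of this kernel, and let $\Gamma$ be the group of those lifts of elements of $G$ to the universal cover which commute with $\pi_1(M)$. Then $\Gamma$ is a central extension of $G$ by the centre of $\pi_1(M)$, and $\Gamma$ is torsion free \cite[\S 3.2]{LR}. By Schur's theorem $[\Gamma,\Gamma]$ is finite, hence trivial. So $G$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove that $\Aut(X,E)$ is Jordan for all $E$ by induction on $\dim X$. If $X$ is a point, this is Jordan's theorem.

Suppose first that $X$ is not uniform, and let $Z\neq X$ be a submanifold given by Lemma \ref{lemma:restriction}. For any irreducible analytic subset $Z\subseteq X$ one has
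$$\dim Z-a(Z)\leq\dim X-a(X),$$
see \cite[Theorem 3.8]{U}. So the induction hypothesis applies to $Z$, and $\Aut(X,E)$ is Jordan.

Suppose now that $X$ is uniform, and let $\pi:X\to B\times R$ be as in Lemma \ref{lemma:fibration}. Its fibres are all diffeomorphic to one manifold $F$, of complex dimension at most two. Recall that $\chi(R)>0$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $\chi(F)\neq0$.} Let $X'=\PP(E\oplus\oO_X)$, so that $\Aut(X,E)$ embeds in $\Aut(X')$. The projection $X'\to B$ is a holomorphic submersion, and its fibres have Euler characteristic
$$e=(\operatorname{rk}E+1)\,\chi(F)\,\chi(R)\neq0.$$
Let $d$ be their complex dimension. The pullback $\alpha$ of the positive generator of the top cohomology of $B$ is a product of classes in $H^1(X';\ZZ)$, and it is Poincar\'e dual to a fibre. The fibres have trivial normal bundle, so
$$\int_{X'}\alpha\,c_d(X')=e\neq0.$$
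By Theorem \ref{thm:chern}, $\Aut(X')$ is Jordan, and hence so is $\Aut(X,E)$.

\medskip
\noindent\emph{Case 2: $\chi(F)=0$.} By Lemma \ref{lemma:line-bundles} we may assume that $E$ is a line bundle. Let $M\to X$ be its circle bundle, defined as the quotient of the complement of the zero section by $\RR_{>0}$. Finite subgroups of $\Aut(X,E)$ act effectively on $M$.

The projection $M\to R$ is a smooth fibre bundle. Its fibre $M_y$ over $y\in R$ is a circle bundle over a bundle with base $B$ and fibre $F$. By Lemma \ref{lemma:fibres}, $M_y$ is aspherical and has virtually polycyclic fundamental group. By Lemma \ref{lemma:aspherical}, $\Diff(M_y)$ is Jordan. The constant does not depend on $y$, because all the $M_y$ are diffeomorphic.

Let $G\leq\Aut(X,E)$ be finite. After passing to a subgroup of bounded index, we may assume by Lemma \ref{lemma:fibration}(2) that $G$ acts on $B\times R$ through $B\times\Aut^0(R)$. Every finite subgroup of a connected Lie group has a subgroup of bounded index contained in a compact torus (\cite{BW}; see also \cite[\S 3]{M2}). A torus acting on $R$ has a fixed point, since $\chi(R)\neq0$. So, passing once more to a subgroup of bounded index, we may assume that $G$ fixes some $y\in R$. We obtain a homomorphism
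$$G\to\Diff(M_y)\times\GL(T_yR).$$
An element of its kernel fixes $M_y$ pointwise and acts trivially on the normal bundle of $M_y$. Its derivative at a point of $M_y$ is then unipotent and periodic, hence trivial, so the element is the identity. Thus $G$ embeds in a product of two Jordan groups whose constants do not depend on $G$. It follows that $G$ has an abelian subgroup of bounded index, and the induction is complete.
\end{proof}

\end{document}
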